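\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\title{The Price of Reputation in Job Markets with Many Firms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A firm that hires a star becomes more attractive to later candidates. Firms therefore have a reason to chase the same star year after year while other good candidates go unhired. How much can this cost? Kleinberg and Oren showed that the cost is modest for two firms facing the same two candidates in every round. They asked what happens with more firms, and with candidates that change over time.

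We determine the worst-case efficiency of this general game up to constant factors. Over $k$ rounds, every Nash equilibrium achieves an $\Omega(\log\log k/\log k)$ fraction of the optimal welfare, whatever the number of firms, their initial reputations and the candidate pools. This is tight, even for subgame perfect equilibria and a pool that never changes. In the bad equilibrium, nearly all firms spend nearly all rounds competing for a single candidate.

The loss is governed by initial inequality. If the pool is fixed and initial reputations differ by a factor of at most $G$, the worst ratio is $\Theta(\log\log G/\log G)$. If they are equal, every firm is guaranteed $17\%$ of its share of the optimum. With equal initial reputations and changing pools, the worst ratio is $\Theta(1/\log\log k)$.
\end{abstract}

\section{Introduction}

Most models of job-market matching describe a single hiring season. Employers such as academic departments plan over many seasons, because the people they hire today affect whom they can attract tomorrow. Kleinberg and Oren \cite{KO15} captured this feedback in a simple game. In each round, two firms choose between a candidate of quality $1$ and a candidate of quality $q<1$. A candidate with two offers chooses with probability proportional to reputation, and hiring the stronger candidate raises a firm's reputation. They showed that a canonical subgame perfect equilibrium obtains at least $2/3$ of the optimal welfare, and at least $0.898$ of it as the number of rounds goes to infinity. They left open the cases of more than two firms and of candidates who differ between rounds.

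These cases matter for the basic question. With two firms, the stronger candidate alone accounts for half of the optimum, so even permanent competition does limited damage. With $n$ firms, the strongest candidate may account for only a $1/n$ fraction. A single round is still reasonably efficient, since a firm can always turn to a candidate whom the others ignore. Over many rounds, however, a firm that turns away from the star falls behind, and its rivals may later take those other candidates from it. Can this concern keep a large market from hiring?

We show that it can, and we determine by how much.

\paragraph{Formulating the model}
There are $n\ge2$ firms and $k$ rounds. Firm $i$ has a positive integer \emph{reputation} $x_i(t)$ at the start of round $t$. The game proceeds as follows.
\begin{itemize}
\item The \emph{pool} of round $t$ has $n$ candidates, with qualities $v_1(t)\ge\dots\ge v_n(t)\ge0$. Candidate $1$ is the \emph{star}. The pools are known in advance, and not all qualities are zero.
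\item The firms simultaneously make one offer each. A candidate who receives offers accepts one of them, with probability proportional to the firms' reputations.
\item The reputation of the firm that hires the star increases by $1$. All offers and hires are then observed.
\end{itemize}
A firm's \emph{utility} is the expected total quality of its hires. Strategies may be randomized and may depend on the whole history. The \emph{performance ratio} of an equilibrium is the sum of the utilities divided by $\OPT=\sum_t\sum_jv_j(t)$. The pool is \emph{fixed} if it is the same in all rounds. The \emph{initial inequality} is $G=\max_ix_i(1)/\min_ix_i(1)$. The game of \cite{KO15} is the case of two firms and a fixed pool.

\paragraph{Overview of Results}
Our main result is the following classification.

\begin{theorem}\label{thm:main}
As $k\to\infty$, the infimum of the performance ratio over all $k$-round games of a given type, with any number of firms, and over all their Nash equilibria, is as follows.
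\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|cc}
 & fixed pool & arbitrary pools\\ \hline
equal initial reputations & at least $(\ln2)/4$ & $\Theta(1/\log\log k)$\\
arbitrary initial reputations & $\Theta(\log\log k/\log k)$ & $\Theta(\log\log k/\log k)$
\end{tabular}
\end{center}
The bottom row is the same for subgame perfect equilibria. For fixed pools and initial inequality at most $G$, the infimum over all horizons is $\Theta(\log\log G/\log G)$ as $G\to\infty$. This order is already attained when the market is held fixed and $k\to\infty$.
\end{theorem}

Thus the constant guarantee extends to any number of firms if they start as equals and the pool is fixed. It fails if either condition is dropped.

The usual way to prove such guarantees is to let one firm deviate while the others' actions stay the same. That fails here, since a deviation changes both the reputations and the later behavior of the other firms. We instead exhibit deviations that do well against \emph{every} strategy profile. The main one, which we call \emph{shadowing}, pursues the star about as often as a chosen group of rivals does, and sets aside an $\eps$ fraction of its offers for immediate gain. It costs the firm a factor of about $k^{\eps}$ in relative reputation. Balancing $\eps$ against $k^{-\eps}$ gives the rate $\log\log k/\log k$ (Theorem~\ref{thm:upper}).

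The matching equilibrium is a rat race (Theorem~\ref{thm:spe}). Many small firms compete for the star in almost every round, and almost never win. They persist because a firm that stays away for long becomes weak enough to be shut out. The difficulty is to make this threat credible after every history, including those in which luck has distorted the reputations. We do so by ending the race gradually earlier as luck accumulates.

The top row is proved in Theorems~\ref{thm:const} and~\ref{thm:loglog} and Proposition~\ref{prop:loglog}. The statement about $G$ follows from Theorem~\ref{thm:upper} and Proposition~\ref{prop:long}. The equilibria in these two propositions are Nash equilibria, and we do not claim that they are subgame perfect.

\paragraph{Further Related Work}
We know of no earlier efficiency bounds for this game with more than two firms. A single round is a project game \cite{KO11,BGM23}, whose equilibria achieve half of the optimum by Vetta's theorem on valid utility games \cite{Vetta}. Zhang et al.\ \cite{Zhang} extend the smoothness method \cite{Rough} to Markov games in which each player controls and observes only its own state. They also show by example that bounds for the individual stages need not carry over to the whole game. In our game the states are coupled, and the gap is unbounded.

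Other work on hiring treats a single firm that tries to improve its workforce \cite{Broder}, competing secretary problems \cite{IKM,KL}, wage competition between firms whose talent evolves \cite{Board}, and firms that share a ranking algorithm \cite{Baek,KST}.

Several of our tools have well-known sources. The connection to P\'olya urns is from \cite{KO15}, and the clocks of Section~\ref{sec:prelim} are a discrete form of the continuous-time embedding of an urn \cite{AK}. Preserving one's relative wealth against arbitrary opponents is the theme of survival strategies in asset market games \cite{AES,DZ}. There a player can divide its wealth among all assets, whereas our firms make a single offer. Our equilibrium punishes only the latest deviator, as in Abreu \cite{Abreu}, and ends with a phase that has several equilibria, as in Benoit and Krishna \cite{BK}. Dutta's folk theorem for stochastic games \cite{Dutta} does not apply, since our horizon is finite and the effect of the state persists. The economic use of the term ``rat race'' goes back to Akerlof \cite{Akerlof}.

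\section{The Shadowing Rule and its Properties}\label{sec:prelim}

\paragraph{Connections to Urn Processes}
It is convenient to measure reputation on a logarithmic scale. Let $H(x)=\sum_{j=1}^{x-1}1/j$. For positive integers $x\ge x'$,
\begin{equation}\label{eq:H}
\ln(x/x')\le H(x)-H(x')\le\ln(x/x')+1 .
\end{equation}
The \emph{tick} of a round is the reciprocal of the total reputation of the firms that make offers to the star. A firm \emph{misses} the tick if it makes its offer elsewhere. The \emph{clock} $c_l(t)$ of firm $l$ is the sum of the ticks before round $t$ that it did not miss, and its \emph{luck} is
\[
M_l(t)=H(x_l(t))-H(x_l(1))-c_l(t).
\]

\begin{claim}\label{clm:luck}
Under any strategies, $M_l$ is a martingale with steps of size at most $1/x_l(1)$. Given any history before round $t$,
\[
\E\max_{u\ge t}\,(M_l(u)-M_l(t))^2\le 8/x_l(t).
\]
The same holds if each increment of the clock is replaced by its expectation at the start of the round.
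\end{claim}
\begin{proof}
Given the offers, a firm that pursues the star wins with probability $x_l$ times the tick, and $H(x_l)$ then grows by $1/x_l$. So the clock grows by the conditional expectation of the increment of $H(x_l)$. The squares of all future increments of $H(x_l)$ sum to at most $\sum_{j\ge x_l(t)}j^{-2}\le2/x_l(t)$. This bounds the variance of either martingale, and Doob's $L^2$ inequality gives the claim.
\end{proof}

\paragraph{Shadowing a League}
Fix a firm $i$, the strategies of the other firms, and a history. The other firms' offers in the next round are then independent, with distributions that a deviation of $i$ may use.

A \emph{league} is a set of firms containing $i$. Let $s$ be the number of firms outside it. Write $x$ for the current reputation of $i$, and let $Y$ be a number that is at least the league's current total reputation. Unless we say otherwise, $Y$ equals this total. Let $Z$ be the total reputation of the other firms that make offers to the star, and let $Z'$ be the part of $Z$ that belongs to the league. Set
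\[
y=\frac xY,\qquad a=1-\frac{x+\E Z'}{Y}.
\]
We call $y$ the firm's \emph{share}. The number $a$ measures how much of the league stays away from the star.

\begin{definition}
Under the \emph{shadowing rule} with parameter $\eps\in[0,1]$, firm $i$ makes an offer to the star with probability $(1-\eps)(1-a)$. Otherwise it makes a \emph{greedy} offer, one that maximizes the expected quality of its hire in this round.
\end{definition}

We first show that the rule nearly keeps pace with the league. Let $\phi(x)=(x-\frac34)^{-1/2}$. For $x\ge1$,
\begin{equation}\label{eq:phi}
x^{-1/2}\le\phi(x)\le2x^{-1/2},\qquad \phi(x+1)\le\Big(1-\frac1{2x}\Big)\phi(x).
\end{equation}
The last inequality follows by squaring both sides.

\begin{lemma}\label{lem:pace}
Suppose that firm $i$ makes an offer to the star with probability at least $(1-\eps)(1-a)$.
\begin{enumerate}
\item If $Y$ is the league's total reputation, then $Y^{(1-\eps)/2}\phi(x)$ does not increase in expectation in this round.
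\item If the league is the whole market, the expected new value of $\phi(x)$ is at most $(1-\frac{1-\eps}{2Y})\phi(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p$ be the probability that $i$ hires the star. Harris's inequality \cite{Harris} states that $\E[fg]\le\E f\,\E g$ when $f$ is an increasing and $g$ a decreasing function of independent random variables. We apply it to the indicators of the offers to the star:
\[
\frac px\ \ge\ \frac{1-\eps}{Y}\,\E[x+Z']\;\E\Big[\frac1{x+Z}\Big]\ \ge\ \frac{1-\eps}{Y}\,\E\Big[\frac{x+Z'}{x+Z}\Big].
\]
If the league is the whole market, the last expectation is $1$, and part 2 follows from \eqref{eq:phi}. In general it is at least the probability $p^*$ that the league hires the star, since $Z'/Z\le(x+Z')/(x+Z)$. Put $\beta=(1-\eps)/2$. As $(Y+1)^\beta\le(1+\beta/Y)Y^\beta$, the quantity in part 1 is multiplied in expectation by at most $1+\beta p^*/Y-p/(2x)\le1$.
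\end{proof}

We turn such estimates into bounds on the share using the following fact. If $U>0$ and $\E U\le b$, where $b\ge2$, then
\begin{equation}\label{eq:tangent}
\E\min\{1,U^{-2}\}\ge b^{-2}.
\end{equation}
Indeed, the tangent $(3-2u/b)/b^2$ to $u^{-2}$ at $b$ lies below $\min\{1,u^{-2}\}$.

Next we show that the rule hires well. If much of the league stays away from the star, the firm is often greedy. If little of it does, the greedy offers meet little competition.

\begin{lemma}\label{lem:hire}
For every integer $m$ with $2s<m\le n$, the expected quality hired in a round under the shadowing rule is at least
\[
\frac1{12}\,\min\Big\{\frac\eps m,\,y\Big\}\sum_{j=1}^m\min\{v_j,v_{2s+1}\}.
\]
\end{lemma}
\begin{proof}
Let $w_j=\min\{v_j,v_{2s+1}\}$, $C=w_2+\dots+w_m$ and $\theta=\min\{\eps/m,y\}$. We first show that the expected quality is at least $C\theta/8$, for which we may assume $C>0$.

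The greedy offer is at least as good as choosing $j\in\{2,\dots,m\}$ with probability $w_j/C$. Fix the other offers. Let $F$ be the set of these $j$ with no offer from outside the league, and let $Z_j$ be the total reputation of the other league members that chose $j$. The $2s$ largest terms of $C$ are equal and at most $s$ terms lie outside $F$, so $\sum_{j\in F}w_j\ge C/2$. By the Cauchy--Schwarz inequality, the random choice yields at least
\[
\frac xC\sum_{j\in F}\frac{w_j^2}{x+Z_j}\ \ge\ \frac C4\cdot\frac{x}{mx+\sum_{j=2}^mZ_j}.
\]
Since $\E\sum_{j=2}^mZ_j\le aY$, Jensen's inequality shows that the greedy offer yields at least $\frac C4\cdot\frac{y}{my+a}$. It is made with probability at least $\max\{\eps,a\}\ge(\eps+a)/2$, and $(\eps+a)y\ge\theta(my+a)$. This gives $C\theta/8$.

If $s\ge1$, then $w_1\le C/2$ and the lemma follows. If $s=0$, an offer to the star yields at least $v_1y\ge w_1\theta$, and so does the greedy offer. Then $(w_1+C)\theta$ is at most $9$ times the expected quality.
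\end{proof}

\section{Analyzing Arbitrary Markets}\label{sec:upper}

For $\Lambda>1$, let $\eps(\Lambda)$ be the root in $(0,1)$ of $\eps\Lambda^\eps=1$. Then $\eps(\Lambda)=(1+o(1))\ln\ln\Lambda/\ln\Lambda$ as $\Lambda\to\infty$. In this section we give each firm a deviation, and show that the utilities guaranteed by these deviations add up to $\Omega(\eps(k+1))\cdot\OPT$.

\subsection{Which rivals should a firm shadow?}
A large league leaves a weak firm with a tiny share. A small league leaves many outsiders, and Lemma~\ref{lem:hire} then gives no credit for the best candidates. The following choice balances these effects.

Number the firms so that $x_1(1)\ge\dots\ge x_n(1)$, and let $T_s=\sum_{l>s}x_l(1)$. Let $s_i$ be the least $s\ge0$ with $T_s\le2T_{i-1}$, so that $s_i\le i-1$. The league of firm $i$ is $\{s_i+1,\dots,n\}$. Its initial share is $y_i=x_i(1)/T_{s_i}\ge x_i(1)/(2T_{i-1})$.

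\begin{claim}\label{clm:cover}
For every $b\in\{1,\dots,n\}$ we have $\sum_{i:\,2s_i<b}\min\{1,by_i\}\ge b/4$.
\end{claim}
\begin{proof}
Every $i\le\lceil b/2\rceil$ satisfies $2s_i<b$. If all of these have $by_i\ge1$, we are done. Otherwise choose $h\le\lceil b/2\rceil$ with $by_h<1$, and put $T=T_{h-1}$. Then $x_h(1)<2T/b$.

Consider the firms $i\ge h$ with $T_{i-1}\ge T/2$. Their initial reputations add up to at least $T/2$. Each has $s_i\le h-1<b/2$ and $y_i\ge x_i(1)/(2T)$. Since $x_i(1)\le x_h(1)<2T/b$, each contributes at least $bx_i(1)/(2T)$ to the sum.
\end{proof}

\begin{lemma}\label{lem:share}
Let $2s_i<n$, and let $y(t)$ be the share of firm $i$ in its league in round $t$. In each of the following cases, $\E\min\{1,\,y(t)/(\eps y_i)\}\ge1/4$.
\begin{enumerate}
\item The firm shadows with $\eps=\eps(k+1)$ throughout, and $t$ is any round.
\item The firm makes offers to the star for $t_0=\lfloor k/2\rfloor$ rounds and then shadows with $\eps=\eps(2G+2)$, and $t>t_0$.
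\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda=k+1$ in the first case and $\Lambda=2G+2$ in the second. We show that
\begin{equation}\label{eq:share}
\E\big[y(t)^{-1/2}\big]\le2y_i^{-1/2}\Lambda^{\eps/2}.
\end{equation}
Since $\Lambda^\eps=1/\eps$, the lemma then follows from \eqref{eq:tangent} with $U=(\eps y_i/y(t))^{1/2}$.

Write $T=T_{s_i}$. In the first case, Lemma~\ref{lem:pace} gives $\E[Y^{(1-\eps)/2}\phi(x)]\le2y_i^{-1/2}T^{-\eps/2}$ in every round. As $Y\le(k+1)T$, we obtain \eqref{eq:share}.

In the second case, let $X=T_0$. During the first $t_0$ rounds, part 1 of Lemma~\ref{lem:pace} applies with $\eps=0$, both to the league and to the whole market. The total reputation of the market after these rounds is exactly $X+t_0$. At that point, therefore,
\[
\E[Y^{1/2}\phi(x)]\le2y_i^{-1/2},\qquad
\E[\phi(x)]\le2y_i^{-1/2}\Big(\frac{X}{T(X+t_0)}\Big)^{1/2}.
\]
H\"older's inequality gives
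\[
\E[Y^{(1-\eps)/2}\phi(x)]\le2y_i^{-1/2}\Big(\frac{X}{T(X+t_0)}\Big)^{\eps/2},
\]
and Lemma~\ref{lem:pace} preserves this bound in later rounds. Finally, $Y\le X+k\le2(X+t_0)$, and $X/T\le1+G$ because $s_i<n/2$. This proves \eqref{eq:share}.
\end{proof}

\subsection{Wrapping up the Proof}

\begin{theorem}\label{thm:upper}
Every Nash equilibrium has performance ratio at least $\eps(k+1)/384$. If the pool is fixed, the ratio is also at least $\eps(2G+2)/768$.
\end{theorem}
\begin{proof}
Each firm's equilibrium utility is at least what it obtains by deviating alone as in Lemma~\ref{lem:share}. Fix a round in which the deviations use the shadowing rule, and put $\Delta_b=v_b-v_{b+1}$, with $v_{n+1}=0$. For a firm with $2s_i<n$, let
\[
m=\min\big\{n,\ \max\{2s_i+1,\lceil1/y_i\rceil\}\big\}.
\]
We have $\min\{\eps/m,y\}\ge\eps\min\{1/m,y_i\}\min\{1,y/(\eps y_i)\}$. By Lemmas~\ref{lem:hire} and~\ref{lem:share}, the deviation of firm $i$ earns in this round at least
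\[
\frac\eps{48}\min\Big\{\frac1m,y_i\Big\}\sum_{b>2s_i}\Delta_b\min\{m,b\}
\ \ge\ \frac\eps{96}\sum_{b>2s_i}\Delta_b\min\{1,by_i\}.
\]
To check the inequality, note that if $m\le b$, then $m=b=n$ or $my_i\ge1$. If $m>b>2s_i$, then $m\le\lceil1/y_i\rceil\le2/y_i$.

We sum over $i$ and apply Claim~\ref{clm:cover}. The result is at least $\frac\eps{384}\sum_bb\Delta_b=\frac\eps{384}\sum_jv_j$. This holds in every round in the first case of Lemma~\ref{lem:share}, and in at least half of the rounds in the second.
\end{proof}

\section{A Subgame Perfect Rat Race}\label{sec:spe}

We now show that Theorem~\ref{thm:upper} is tight. The idea is as follows. Firms of intermediate strength, which we call gatekeepers, take turns pursuing the star. This keeps every tick near $\ell/k$, where $\ell$ is of order $\ln k$. A small firm that skips about $k\ln\ell/\ell$ rounds then falls behind its peers by a factor of $\ell$. If that happens, a very strong firm takes over the star, which freezes the reputations, and the peers cover all the good candidates. So leaving the race is worth only $O(k\ln\ell/\ell)$, and a final phase of that length is enough to reward staying in it.

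Subsection~\ref{sub:market} describes the market and Subsection~\ref{sub:strat} the strategies. Subsection~\ref{sub:spread} bounds the reputations after every relevant history, and Subsection~\ref{sub:wrap} checks the incentives.

\subsection{The Market}\label{sub:market}
Let $\ell$ be a sufficiently large integer and $k\ge e^{10\ell}$. Put $g=\lceil k/\ell\rceil$, $N=\ell^3$, $\sigma=2\ell+1$, $m=N-\sigma$ and $q=3/4$. The firms are:
\begin{itemize}
\item two \emph{giants}, with initial reputation $k^4$;
\item $\ell$ \emph{gatekeepers}, with initial reputation $g$;
\item $N$ \emph{small} firms, with initial reputation $x_0=\lceil\sqrt k\rceil$.
\end{itemize}
Giants and gatekeepers are called \emph{large}. The fixed pool consists of a star of quality $1$, of $\ell+1$ \emph{reserved} and $m$ \emph{open} candidates of quality $q$, and of $\sigma$ candidates of quality $0$. A firm \emph{idles} by making an offer to a candidate of quality $0$.

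In every round of our profile, one large firm, the \emph{holder}, makes an offer to the star. The other large firms choose distinct reserved candidates. The \emph{load} of an open candidate is the total reputation of the firms that choose it. We use two special kinds of rounds, and in both the holder is a giant.
\begin{itemize}
\item In a \emph{mixed round}, each small firm chooses a uniformly random open candidate.
\item In a \emph{sorted round}, the small firms are assigned to open candidates so as to minimize the sum of the squared loads. Ties are broken by a fixed rule.
\end{itemize}

\begin{claim}\label{clm:static}
After any history, a small firm in a mixed or sorted round expects a hire of at least $1/k$, and no other offer to a non-star candidate gives it more. When the holder is a giant, an offer to the star by a small firm or gatekeeper succeeds with probability at most $2/k^3$.
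\end{claim}
\begin{proof}
No other open candidate is better. In a mixed round this holds by symmetry, and in a sorted round a profitable move would reduce the sum of squares. The small firms have total reputation at most $2k\le mg$. By Jensen's inequality, a uniformly random open candidate therefore gives a firm of reputation $x$ at least $qx/(x+g)$. This is at least $1/k$, and at least what a reserved candidate gives. The last statement holds because every firm other than a giant has reputation at most $2k$.
\end{proof}

Utilities are at most $k$. So the chance of success of such an offer to the star is worth at most $2/k^2<1/k$, whatever follows it.

A \emph{breakdown} is a continuation in which all remaining rounds are mixed, with one fixed giant as holder, regardless of what happens. It is subgame perfect from any history. For small firms this follows from Claim~\ref{clm:static}. The holder receives $1$ in each round. Every other large firm receives $q$ in each round, and would win the star with probability less than $q$.

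\subsection{The Strategies}\label{sub:strat}
Set
\[
\gamma=1/1000,\qquad A=3g\lceil\ln\ell\rceil,\qquad J=2A,\qquad R=4J/\gamma,\qquad K=k-R.
\]
Play begins with a \emph{race}. Let $\Theta(t)$ be the largest absolute value that the luck of any small firm has reached by the start of round $t$. We stop updating $\Theta$ when the race ends. Let $\tau$ be the first round $t$ with
\[
t\ge K(1-\Theta(t)).
\]
In particular $\tau\le K$. There are three phases.

\begin{enumerate}
\item \emph{Race.} The holder in round $t$ is gatekeeper number $\lceil t/g\rceil$. At most one small firm is \emph{marked}, and initially none is. All unmarked small firms make offers to the star. A small firm that does not make an offer to the star incurs an \emph{absence}. If exactly one unmarked small firm is absent, the mark passes to it. The race lasts until round $\tau-1$, unless a blockade begins earlier.

\item \emph{Blockade.} Suppose that at the start of a round $t<\tau$ the marked firm has at least $A$ absences in total. Then the race ends, and rounds $t,\dots,\tau-1$ are sorted.

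\item \emph{Settlement.} This phase consists of rounds $\tau,\dots,k$. Its last $g$ rounds are sorted. A \emph{volunteer} is an unmarked small firm that has a candidate to itself in the sorted assignment. In each earlier round of the settlement, $\sigma$ volunteers idle, taking turns in cyclic order. The marked firm, if any, idles in the first $J$ rounds. All other small firms receive distinct open candidates.
\end{enumerate}
After the race, the two giants alternate as holder. A breakdown begins immediately after any of these events:
\begin{itemize}
\item a large firm deviates;
\item two or more unmarked small firms are absent in the same race round;
\item a firm that should idle does not;
\item a small firm hires the star after the race.
\end{itemize}
If exactly one giant deviated in that round, the other is the holder in the breakdown. Otherwise the first giant is. All other deviations are ignored.

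It remains to specify the offers of the marked firm during the race. They are defined by backward induction to maximize its utility, as a function of the round, reputations, luck, absences, mark and $\Theta$. All offers to non-star candidates have the same effect on these data, and the open candidates are uncontested. So we may let the marked firm always choose either the star or an open candidate. Consequently, if no breakdown has occurred and everyone follows the profile, then none ever occurs and the mark never moves.

\subsection{How far can reputations spread?}\label{sub:spread}

The next lemma holds for every history without a breakdown, however unlikely. This is the reason for making $\tau$ depend on luck.

\begin{lemma}\label{lem:spread}
After any history without a breakdown:
\begin{enumerate}
\item The small firms have total reputation at most $g/3$.
\item In a mixed round at the current reputations, every small firm expects at most $(1-\gamma)q$.
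\item In a sorted round, a small firm with at least $A$ absences expects at most $e^6/\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Small firms' reputations change only during the race, so we evaluate clocks and luck at the end of the race if it is over. Every race round starts with $\Theta<1$. Hence $|M_l|\le2$ for every small firm $l$.

The holder pursues the star, so each tick of the race is at most $1/g$, and the sum $c$ of these ticks is at most $\ell$. By \eqref{eq:H}, $x_l\le x_0e^{\ell+2}$. Since $k\ge e^{10\ell}$, we have $Nx_0e^{\ell+2}\le g/3$, which proves part 1.

A gatekeeper's reputation is at most $2g$, so each tick is also at least $1/(3g)$. Put $h=x_0e^c$. If firm $l$ has $a_l$ absences, then \eqref{eq:H} gives
\[
he^{-3-a_l/g}\ \le\ x_l\ \le\ he^{2-a_l/(3g)}.
\]
There are at most two absences per round. So at most $2\ell$ firms have $a_l\ge g$, and at least $m+1$ small firms are \emph{strong}, in the sense that $x_l\ge he^{-4}$.

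In a mixed round, any given small firm meets another strong firm with probability at least $1-(1-1/m)^m>1/2$. It then loses with probability at least $1/(1+e^6)>2\gamma$. This proves part 2.

In a sorted round, some two strong firms share a candidate. Neither gains by moving, so every open candidate has load at least $he^{-4}$. A firm with at least $A$ absences has reputation at most $he^2/\ell$, and part 3 follows.
\end{proof}

We also need to know that $\tau$ is predictable. Given any history at a race round $t$, let $d=K(1-\Theta(t))>t$. As long as no breakdown occurs,
\begin{equation}\label{eq:tau}
\tau<d+1,\qquad \E\tau\ge d-g.
\end{equation}
The first inequality holds because $\Theta$ never decreases. For the second, note that $\tau\ge d-k(\Theta(\tau)-\Theta(t))$. By Claim~\ref{clm:luck}, the expected increase of $\Theta$ is at most $(8N/x_0)^{1/2}\le1/\ell$.

Finally, a sorted assignment leaves no open candidate without an offer, so at most $2\sigma$ firms share. There are therefore at least $N/2$ volunteers, and each idles for at most $I=\lceil2\sigma k/N\rceil=O(g/\ell)$ rounds.

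\subsection{Wrapping up the Proof}\label{sub:wrap}

\begin{theorem}\label{thm:spe}
For all sufficiently large $\ell$ and all $k\ge e^{10\ell}$, the profile above is a subgame perfect equilibrium with performance ratio $O(\ln\ell/\ell)$. In particular, for every large $k$ there is a game with a fixed pool and $O(\log^3k)$ firms that has a subgame perfect equilibrium with ratio $O(\log\log k/\log k)$.
\end{theorem}
\begin{proof}
The game is finite, so it suffices to rule out deviations in a single round. We have already treated breakdowns. Consider a history without one.

\emph{Gatekeepers.} By following the profile, a gatekeeper expects at least $q$ in every round. As holder it wins the star with probability at least $3/4$, by part 1 of Lemma~\ref{lem:spread}. A deviation yields at most $q$ now, since contesting the star against another holder succeeds with probability at most $2/3$. It yields $q$ in each later round.

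\emph{Giants.} A giant that follows the profile receives at least $q$ in every round. After deviating, it receives $q$ in each later round. If the race is over, the deviation yields at most $q$ in the current round. During the race it yields at most $1$, but it forfeits at least one later turn as holder.

\emph{Small firms after the race.} Suppose first that the firm is not asked to idle. It is either in a sorted round or has an open candidate to itself. An offer to another non-star candidate, or a failed offer to the star, has no effect on later play. By Claim~\ref{clm:static} and the remark after it, no deviation is profitable.

Now suppose that the firm should idle, and that $r$ rounds remain after this one. Deviating causes a breakdown. By Claim~\ref{clm:static} and part 2 of Lemma~\ref{lem:spread}, it yields at most $1+(1-\gamma)qr$. A volunteer that complies receives at least $q(r-I)$. This is larger, because $r\ge g$ and $I=O(g/\ell)$. The marked firm receives at least $q(r-J-g)$ by complying. This is also larger, because $r\ge R-J\ge3J/\gamma$.

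\emph{Small firms during the race.} The marked firm acts optimally by construction. Consider an unmarked firm, and let $d$ be as in \eqref{eq:tau}. If it complies, it remains unmarked. It then receives $q$ in all but at most $g+I$ rounds of the settlement, for a total of at least
\begin{equation}\label{eq:obey}
q(k-d-2g).
\end{equation}
If it deviates, it becomes marked for the rest of the game. We bound its hires as follows.
\begin{itemize}
\item In the race it hires at most $A$ non-star candidates, since each such hire is an absence.
\item It hires at most $g/3$ stars, by part 1 of Lemma~\ref{lem:spread}.
\item A blockade gives it at most $e^6k/\ell\le e^6g$, by part 3 of the same lemma.
\item The settlement gives it at most $q(k-\E\tau+1-J)\le q(k-d+g+1-J)$.
\end{itemize}
Since $J=2A$, the sum is at most $q(k-d)-qA+O(g)$. As $A\ge3g\ln\ell$, this is less than \eqref{eq:obey} for large $\ell$.

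\emph{Welfare.} On the equilibrium path no firm is marked, and at most $\ell+2$ candidates are hired in each race round. The optimum per round is at least $qm\ge\ell^3/2$. By \eqref{eq:tau}, the expected number of rounds after the race is at most $R+g+1$. The performance ratio is therefore at most
\[
\frac{2(\ell+2)}{\ell^3}+\frac{R+g+1}{k}=O\Big(\frac{\ln\ell}{\ell}\Big).
\]
For the last statement, take $\ell=\lfloor(\ln k)/10\rfloor$.
\end{proof}

\section{Analyzing Markets with Equal Initial Reputations}\label{sec:equal}

Suppose now that all firms start with the same reputation $x_0$. Let $X_t=nx_0+t-1$, which bounds the total reputation in round $t$. The guarantees in this section hold for each firm separately.

\subsection{A Fixed Pool}
Theorem~\ref{thm:upper} already gives a constant here. A direct argument gives a much better one.

\begin{theorem}\label{thm:const}
With equal initial reputations and a fixed pool, every firm has utility at least $\frac{\ln2}4\cdot\frac{\OPT}n$ in every Nash equilibrium.
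\end{theorem}
\begin{proof}
Let the firm pursue the star for $t_0=\lfloor k/4\rfloor$ rounds and be greedy afterwards. In each of the first $t_0$ rounds it wins with probability at least $x/X_t$. Its reputation after these rounds can thus be coupled to be at least $B$, the number of blue balls after $t_0$ draws from a P\'olya urn that starts with $x_0$ blue balls out of $X_1$. Put $b=X_1+t_0$. The standard moments of the urn are
\[
\E B=\frac bn,\qquad \E[B(B+1)]=\frac{x_0(x_0+1)\,b(b+1)}{X_1(X_1+1)}\le2\Big(\frac bn\Big)^2.
\]
Let $S=\sum_jv_j$. In a round $t>t_0$, choosing candidate $j$ with probability $v_j/S$ yields at least $Sx/(X_t+nx)$, by the Cauchy--Schwarz inequality. Using that inequality once more, the greedy offer yields at least
\[
S\;\E\frac{B}{X_t+nB}\ \ge\ S\,\frac{(\E B)^2}{X_t\E B+n\E B^2}\ \ge\ \frac Sn\cdot\frac{b}{X_t+2b}.
\]
The sum over $t>t_0$ is at least $\frac Sn\,b\ln\big(1+\frac{k-t_0}{3b}\big)$. This expression increases with $b$. Since $b\ge k/4$ and $k-t_0\ge3k/4$, it is at least $\frac Sn\cdot\frac k4\ln2$.
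\end{proof}

\subsection{Changing Pools}
In Section~\ref{sec:spe}, a giant could freeze the reputations while a weak firm was being shut out. Among equals this is not possible. Rivals who cover the other candidates miss ticks, and a firm that pursues the star gains on them. We measure this gain with a potential function.

Fix a Nash equilibrium and a firm $i$, and let $u$ be its utility. For a threshold $P>0$, let $m_t(P)$ be the number of $j\ge2$ with $v_j(t)>P/X_t$, and define
\[
W(P)=\sum_t\frac{m_t(P)}{nX_t}.
\]
Then
\begin{equation}\label{eq:W}
W(P)\le\ln(k+1),\qquad \int_0^\infty W(P)\,dP=\frac1n\sum_t\sum_{j\ge2}v_j(t).
\end{equation}

\begin{lemma}\label{lem:W}
For every $P>0$ we have $W(P)\le7+12u/P$.
\end{lemma}
\begin{proof}
Write $m_t=m_t(P)$ and $\mu_t=m_t/n$. For $l\ne i$ let $\beta_l=x_l/(x+x_l)$, where $x$ is the reputation of $i$. Call a rival \emph{away} if it does not make an offer to the star, and define $Z$ as in Section~\ref{sec:prelim}. Given the history, we call round $t$
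\begin{itemize}
\item \emph{crowded} if $\E\sum_{l\text{ away}}\beta_l\ge m_t/2$;
\item \emph{fast} if it is not crowded, $x\le X_t/n$ and $\E[1/(x+Z)]\ge2/X_t$;
\item \emph{free} otherwise.
\end{itemize}
Consider the following deviation. In a free round, with probability $\mu_t$, the firm chooses uniformly among the $m_t$ candidates counted by $m_t(P)$. In all other cases it pursues the star. Let $W_{\rm cr}$, $W_{\rm fast}$ and $W_{\rm free}$ be the expected sums of $\mu_t/X_t$ over the rounds of each type. They add up to $W(P)$.

\emph{Free rounds.} An offer to candidate $j$ fails with probability at most the sum of $\beta_l$ over the rivals that chose $j$. So in a free round the uniform choice succeeds with probability at least $1/2$. Hence $u\ge PW_{\rm free}/2$.

\emph{Crowded rounds.} Let
\[
\Phi=\frac1n\sum_{l\ne i}\big(H(x+x_l)-H(x)\big).
\]
It is nonnegative, and initially at most $1$. Fix the offers. If $i$ pursues the star, the expected change of the $l$-th summand is $0$ when $l$ also pursues it, and $-\beta_l/(x+Z)$ when $l$ is away. So $\Phi$ does not increase in expectation, and in a crowded round it falls by at least $\mu_t/(2X_t)$.

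If $i$ does not pursue the star, the expected change of the $l$-th summand is $\beta_l/Z$ when $l$ pursues it, and $0$ otherwise. For these $l$ we have $\beta_l\le Z/(x+Z)$ and $\beta_l\le x_l/x$. The expected increase of $\Phi$ is therefore at most $\min\{1/(x+Z),1/(nx)\}$. A free round is not fast, so it increases $\Phi$ by at most $2\mu_t/X_t$ in expectation. We conclude that $W_{\rm cr}\le2+4W_{\rm free}$.

\emph{Fast rounds.} Given the history, the expected increase of $H(x)$ in round $t$ is at least $1/X_t$ in a crowded round, $2/X_t$ in a fast round, and $(1-\mu_t)/X_t$ in a free round. Let $M'$ be the martingale obtained from $H(x)-H(x_0)$ by subtracting these expected increases. Claim~\ref{clm:luck} gives $\E\max|M'|\le3$.

If $t$ is the last fast round, then \eqref{eq:H} gives
\[
H(x(t))-H(x_0)\le1+\ln(X_t/X_1)\le1+\sum_{r<t}1/X_r.
\]
Hence
\[
\sum_{\text{fast }r<t}\frac1{X_r}\ \le\ \sum_{\text{free }r<t}\frac{\mu_r}{X_r}+1+\max|M'|.
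\]
Adding round $t$ and taking expectations, we get $W_{\rm fast}\le W_{\rm free}+5$.

Altogether, $W(P)\le6W_{\rm free}+7\le12u/P+7$.
\end{proof}

\begin{theorem}\label{thm:loglog}
With equal initial reputations and arbitrary pools, every firm has utility $\Omega(1/\log\log k)\cdot\OPT/n$ in every Nash equilibrium.
\end{theorem}
\begin{proof}
If the firm always pursues the star, then $x/X_t$ is a submartingale. So $u\ge\frac1n\sum_tv_1(t)>0$. It remains to bound the integral in \eqref{eq:W}. Let $L=\ln(k+1)$, where we may assume $k\ge2$.

For $P\le2u$, Lemma~\ref{lem:W} gives $W(P)\le\min\{L,26u/P\}$. Splitting the range at $2u/L$, we obtain
\[
\int_0^{2u}W(P)\,dP\le2u+26u\ln L.
\]

For larger $P$ we use shadowing. Put $m_t=m_t(2u)$. In round $t$, let the firm shadow the whole market with $Y=X_t$ and parameter $\eps_t=m_t/n$. We have $\sum_t\eps_t/X_t=W(2u)\le13$. Part 2 of Lemma~\ref{lem:pace} then gives
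\[
\E\phi(x(t))\le2x_0^{-1/2}\exp\Big(-\sum_{r<t}\frac{1-\eps_r}{2X_r}\Big)\le2e^7\Big(\frac n{X_t}\Big)^{1/2}.
\]
By \eqref{eq:tangent}, $\E\min\{1,nx(t)/X_t\}\ge e^{-14}/4$. Whenever $m_t\ge1$, we apply Lemma~\ref{lem:hire} with $s=0$ and $m=m_t+1$, noting that $\eps_t/m\ge1/(2n)$. For an absolute constant $c>0$, this yields
\[
u\ \ge\ \frac cn\sum_t\sum_{j=2}^{m_t+1}v_j(t)\ \ge\ c\int_{2u}^\infty W(P)\,dP .
\]
Thus $\OPT/n=O(u(1+\ln L))$.
\end{proof}

Proposition~\ref{prop:loglog} in the appendix shows that this order cannot be improved. Together with Proposition~\ref{prop:long}, it completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions}

In a market with many firms, competition for reputation can waste all but a vanishing fraction of the available talent. That fraction shrinks slowly, and we have determined its order in terms of the horizon and of the initial inequality. The worst case arises when strong firms can control the pace at which their weaker rivals build reputation. Equal starting positions remove this power.

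Several questions remain. Our lower bounds concern the worst equilibrium, and we do not know how efficient the best subgame perfect equilibrium is, or how Markov equilibria behave. The exact constant for equal reputations and a fixed pool is also open. Finally, we have kept the assumption of \cite{KO15} that one hire per round affects reputation. With several stars per round, a single firm cannot pursue all of them, and shadowing no longer suffices to keep pace.

\appendix
\section{Two Further Lower Bounds}

Both constructions prescribe a deterministic path and punish the first firm to leave it. Clocks and luck are measured from the start of the punishment.

We use the following observation in both. Suppose that a fixed nonempty set of \emph{guards} pursues the star in every round from $t$ on, and that no other firm except possibly $i$ does. Let $S$ be the total reputation of $i$ and the guards. Then $S$ grows by $1$ in each round and $x_i/S$ is a supermartingale. So, whatever $i$ does,
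\begin{equation}\label{eq:guard}
\E x_i(t')\le x_i(t)\,S(t')/S(t)\qquad(t'\ge t).
\end{equation}

\subsection{The Long-Game Limit}
The initial reputations in Section~\ref{sec:spe} depend on $k$. For Nash equilibria this is not necessary.

\begin{proposition}\label{prop:long}
For every large $\ell$ there is a market with a fixed pool and $G\le e^{2\ell}$ such that, for all sufficiently large $k$, the $k$-round game has a Nash equilibrium with performance ratio $O(\ln\ell/\ell)$.
\end{proposition}
\begin{proof}
There is one giant with reputation $\lceil e^{2\ell}\rceil$, and there are $2\ell$ small firms with reputation $x_0=\ell^2$. The pool has a star of quality $1$, $\ell$ candidates of quality $q=3/4$, and $\ell$ of quality $0$. Assume that $k$ exceeds the total initial reputation. Let $R=\lceil Ck\ln\ell/\ell\rceil$ for a large constant $C$.

On the path, the giant always takes the star. The small firms idle for $k-R$ rounds and then share the candidates of quality $q$ in fixed pairs. The performance ratio is $O(1/\ell+R/k)$, and the giant has no reason to deviate.

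Deviations in the last $R$ rounds are ignored. A small firm of reputation $x\le x_0+R$ receives $qx/(x+x_0)\ge q/2$ per round with its partner, and less by joining another pair. An offer to the star succeeds with probability at most $2x/k$, and success raises its income per round by at most $1/x$. Such an offer is thus worth at most $2(x+R)/k<q/2$. By backward induction, the firm should stay with its partner.

If a small firm $i$ deviates earlier, it is punished in two stages. Let $Y$ be the total reputation of the small firms.
\begin{enumerate}
\item The other small firms pursue the star. The giant idles with probability $\min\{1,\ell Y/k\}$ and otherwise pursues the star.
\item The second stage begins at the first round $t\ge k/\ell$ by which $i$ has missed ticks totalling at least $2\ln\ell$. From then on the giant is the only guard. Of the other small firms, $\ell$ cover the candidates of quality $q$, and the rest idle.
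\end{enumerate}
Say that the punishment \emph{fails} if the first stage takes some small firm's luck outside $[-1,1]$, or takes $Y$ above $k/(2\ell)$. The first event has probability at most $16/\ell$, by Claim~\ref{clm:luck}. For the second, let $X\le2k$ be the total reputation of all firms, which grows by $1$ in each round. A small firm hires the star with probability at most $Y/X+\ell Y/k$. So $(Y/X)(1+\ell/k)^{-t}$ is a supermartingale in this stage, and the second event has probability at most $4\ell e^\ell(2\ell x_0+1)e^{-2\ell}\le1/\ell$. Hires after a failure thus contribute $O(k/\ell)$.

Before a failure, a first-stage round in which $i$ skips the star has an expected tick of at least $\ell/k$. The ticks that $i$ misses in this stage from round $k/\ell$ on total at most $2\ln\ell+1$. So it skips $O(k\ln\ell/\ell)$ first-stage rounds in expectation, and it hires $O(k/\ell)$ stars in them and the other first-stage rounds together.

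If the second stage begins without failure, then \eqref{eq:H} gives $x_i\le e^4\ell^{-2}x_l$ for every other small firm $l$. Also $S\ge X-Y\ge k/(2\ell)$. By \eqref{eq:guard}, $\E x_i$ remains $O(x_l/\ell)$ until the end. So this stage gives $i$ a total of $O(k/\ell)$.

The deviation is worth $O(k\ln\ell/\ell)$ in all. For large $C$, this is less than the $qR/2$ that $i$ receives on the path.
\end{proof}

\subsection{Equal Reputations and Changing Pools}

\begin{proposition}\label{prop:loglog}
For every large $k$ there is a $k$-round game with equal initial reputations that has a Nash equilibrium with performance ratio $O(1/\log\log k)$.
\end{proposition}
\begin{proof}
Let $m=\lceil\ln\ln k\rceil$, $n=2m$ and $x_0=\lceil\ln k\rceil$, and define $X_t$ as in Section~\ref{sec:equal}. Put $r_t=\ln(X_k/X_t)$. In round $t<k$, the top $m$ candidates have quality
\[
w_t=\frac1{X_t(m+r_t)},
\]
and the rest have quality $0$. Comparison with an integral gives
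\[
V:=\sum_{t<k}w_t=\ln(1+r_1/m)+O(1)=\Theta(m).
\]
In round $k$, all $n$ candidates have quality $B$, a large constant.

On the path, the firms take turns hiring the star while the others idle. In round $k$ they hire distinct candidates. The performance ratio is at most $(V+nB)/(mV)=O(1/m)$. No firm gains by deviating in round $k$. If firm $i$ deviates earlier, it is punished as follows.
\begin{enumerate}
\item All other firms pursue the star, until a round $t<k$ by which $i$ has missed ticks totalling at least $m+r_t$.
\item From that round until round $k-1$, $m$ of the other firms act as guards. The remaining $m-1$ cover the non-star candidates of positive quality.
\item In round $k$, whether or not the second stage was reached, the other firms choose uniformly random candidates.
\end{enumerate}
The punishment fails if the first stage takes some firm's luck outside $[-1,1]$. This has probability at most $8n/x_0=o(1/m)$, so hires after a failure contribute $o(1)$.

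At the start of the punishment, reputations differ by at most $2$. By \eqref{eq:H}, during the first stage and before a failure, no reputation exceeds $e^4x_l$ for any $l\ne i$. So the stars that $i$ hires in this stage are worth $O(V/m)=O(1)$ in expectation.

Let $t$ be the last round of the first stage. The ticks missed by $i$ in this stage total at most $m+r_t+1$. The tick of a round $t'\le t$ is at least $1/X_{t'}\ge(m+r_t)w_{t'}$. Hence the non-star hires of this stage are worth at most $2$.

Suppose now that the second stage begins in round $t$, without failure. Then $x_i(t)\le e^{4-m-r_t}x_l(t)$ for every $l\ne i$. The total reputation is at least $X_t-1$, so $S(t)\ge e^{-6}X_t$. By \eqref{eq:guard},
\[
\E x_i(t')\le e^{10-m}\min_{l\ne i}x_l(t)\qquad(t\le t'\le k).
\]
The second stage therefore gives $i$ at most $Ve^{10-m}=o(1)$. By Markov's inequality, $i$ enters round $k$ as the weakest firm with probability $1-o(1)$.

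Whether or not the second stage is reached, then, $x_i(k)\le e^4\min_{l\ne i}x_l(k)$ with probability $1-o(1)$. In round $k$, firm $i$ meets a rival with probability at least $1/2$. So it expects at most $(1-c)B$ in that round, for an absolute constant $c>0$.

The deviation is worth at most $O(1)+(1-c)B$, where the first term does not depend on $B$. Following the path is worth at least $B$, which is more when $B$ is large.
\end{proof}

\end{document}
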